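\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vol}{\operatorname{vol}}
\title[Donaldson's submanifolds by minimization]{Donaldson's symplectic
submanifolds by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We obtain Donaldson's uniformly transverse asymptotically holomorphic
sections \cite{D} by minimizing an explicit function of finitely many
variables. The proof needs no quantitative Sard theorem, no polynomial
approximation and no iteration.
\end{abstract}

\maketitle

\section{Introduction}
Donaldson \cite{D} produces symplectic submanifolds as zero sets of
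approximately holomorphic sections of the powers $L^{\otimes k}$ of a line
bundle. Such sections are easy to write down, as linear combinations of
Gaussian peaks. The difficulty is to choose the coefficients so that the
result is transverse to zero with an estimate independent of $k$. In
\cite{D} this is done in two stages. A quantitative Sard theorem, based on
polynomial approximation and on Yomdin's work \cite{Y}, gives
transversality over one small ball. An induction over families of widely
separated balls then gives it everywhere. Each step of the induction
weakens the estimate, and the process succeeds because the loss in the
local theorem is only logarithmic.

Auroux \cite{A3} removed the real algebraic geometry from the first stage.
He observed that transversality amounts to a lower bound on the $1$-jet,
which is a section of a bundle whose rank exceeds the complex dimension of
the manifold, so that an easier local theorem from \cite{A2} suffices. His
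proof, the simplest we know of, still requires approximation by holomorphic
functions and then by polynomials, a degree bound for a hypersurface
containing the image of a polynomial map, a volume estimate for tubes
around that hypersurface, and Donaldson's induction. Polynomial estimates
and the induction also underlie later treatments, such as \cite{M} and the
recent direct construction on Riemann surfaces in \cite{HX}.

In this note we keep Donaldson's peak sections and Auroux's use of $1$-jets,
and dispense with both stages. All the coefficients are chosen at once, by
minimizing the sum of their squared moduli plus the integral of a negative
power of the regularized norm of the $1$-jet. The required estimates come
from the first and second derivative tests at the minimum. We construct the
peak sections in \S 2 and carry out the minimization in \S 3; no result from
the papers cited is assumed. In \S 4 we show that the same proposition
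handles several sections at a time.

\section{Overview of the setting}

Throughout, $(X,\omega)$ is a closed symplectic manifold of dimension
$2n\ge 2$, which we may take to be connected, with
$\frac{1}{2\pi}[\omega]$ integral. We fix a compatible almost-complex
structure $J$, the metric $g=\omega(\cdot,J\cdot)$, and a Hermitian line
bundle $L$ with a Hermitian connection of curvature $-i\omega$. On sections
of $L^{\otimes k}$ we write $\nabla=\partial+\dbar$ for the decomposition
into types, and higher derivatives are formed with the Levi-Civita
connection. Unless otherwise indicated, norms refer to the rescaled metric
$g_k=kg$, whose distance function is denoted by $d_k$. The terminology is
that of \cite{A3}.

\begin{definition}
A sequence of sections $s_k$ is {\em asymptotically holomorphic} if, for
each $p\ge 0$, the quantities $|\nabla^p s_k|$ and
$k^{1/2}|\nabla^p\dbar s_k|$ are bounded on $X$ independently of $k$.
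\end{definition}

\begin{definition}
A sequence of sections $s_k$ is {\em uniformly transverse to $0$} if there
is an $\eta>0$, independent of $k$, such that $\nabla s_k(y)$ has a right
inverse of norm less than $\eta^{-1}$ whenever $|s_k(y)|<\eta$.
\end{definition}

Our goal is Donaldson's theorem (\cite[Theorem 5]{D}, in the form of
\cite[Theorem 1]{A3}).

\begin{theorem}\label{thm:main}
There are sections $s_k$ of $L^{\otimes k}$, defined for all large $k$,
which are asymptotically holomorphic and uniformly transverse to $0$.
\end{theorem}

The {\em $1$-jet} of a section $s$ of $L^{\otimes k}$ is the section
$j^1s=(s,\partial s)$ of
$$\J_k=L^{\otimes k}\oplus(T^*X^{1,0}\otimes L^{\otimes k}).$$
This is a Hermitian bundle of rank $n+1$. We give it the Hermitian
connection obtained from that of $L$ and from the orthogonal projection of
the Levi-Civita connection to $T^*X^{1,0}$.

The only input from symplectic geometry is the existence of peak sections.
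These are due to Donaldson \cite[Proposition 11]{D}, and the use of their
multiples by coordinate functions to span $\J_k$ comes from
\cite[Remark 2]{A3}. We include a proof for completeness.

\begin{lemma}\label{lem:peak}
There are constants $C_p$ such that, for all large $k$ and all $x\in X$,
the bundle $L^{\otimes k}$ has sections $\sigma_{x,0},\dots,\sigma_{x,n}$
with the following properties.
\begin{itemize}
\item[(a)] $|\nabla^p\sigma_{x,\nu}|+k^{1/2}|\nabla^p\dbar\sigma_{x,\nu}|
\le C_p\,e^{-d_k(x,\cdot)}$ for all $\nu$ and all $p\ge 0$.
\item[(b)] If $d_k(x,y)\le 1$, then every $\xi\in(\J_k)_y$ equals
$\sum_\nu a_\nu\,j^1\sigma_{x,\nu}(y)$ for some $a\in\C^{n+1}$ with
$|a|\le C_0|\xi|$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r>0$ less than the injectivity radius of $g$. A unitary basis of $T_xX$
gives geodesic normal coordinates $z=(z_1,\dots,z_n)$ for $g$ on the ball
$U=\{|z|<r\}$ around $x$. Parallel transport of a unit vector of $L_x$
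along radial geodesics gives a unit section $u$ of $L$ over $U$. These
objects do not involve $k$, and they depend smoothly on the point, the basis
and the unit vector, which range over a compact set. All bounds below are
therefore uniform in $x$.

Write $\nabla u=\beta\otimes u$, and let $R$ be the radial vector field.
Since $\beta(R)=0$ and $d\beta=-i\omega$, Cartan's formula gives
$$\mathcal{L}_R\beta=-i\,\iota_R\omega
=\tfrac12\textstyle\sum(z_\nu d\bar z_\nu-\bar z_\nu dz_\nu)+O(|z|^2).$$
Comparing Taylor expansions, we find
$\beta=\frac14\sum(z_\nu d\bar z_\nu-\bar z_\nu dz_\nu)+O(|z|^2)$. Hence
$\tau=e^{-|z|^2/4}u$ satisfies $\nabla\tau=\alpha\otimes\tau$ with
$\alpha=-\frac12\sum\bar z_\nu dz_\nu+O(|z|^2)$. As $\dbar z_\nu$ vanishes
at $x$, we have, in the metric $g$,
\begin{equation}\label{eq:orders}
\dbar z_\nu=O(|z|),\qquad \alpha=O(|z|),\qquad \alpha^{0,1}=O(|z|^2).
\end{equation}
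Let $\chi(z)$ be a fixed cut-off function, compactly supported in $U$ and
equal to $1$ for $|z|\le r/2$. Define
$$\sigma_{x,\nu}=f_\nu\,\tau^k,\qquad\text{where } f_0=\chi\text{ and }
f_\nu=k^{1/2}\chi z_\nu\text{ for }1\le\nu\le n.$$
On $U$ put $t=d_k(x,\cdot)=k^{1/2}|z|$, so that $|\tau^k|=e^{-t^2/4}$.

Call a $k$-dependent tensor field on $U$ {\em moderate} if it and each of its
covariant derivatives are bounded in $g_k$-norm by polynomials in $t$
independent of $k$ and $x$. Sums, tensor products and covariant derivatives
of moderate fields are moderate. If $T$ is a smooth $q$-form independent of
$k$ and $T=O(|z|^m)$, then $k^{(q+m)/2}T$ is moderate, because
$$|\nabla^pT|_{g_k}=k^{-(p+q)/2}\,O\big(|z|^{\max(m-p,0)}\big)
=k^{-(q+m)/2}\,O\big((1+t)^m\big).$$
By \eqref{eq:orders}, it follows that $f_\nu$, $k^{1/2}\dbar f_\nu$, $k\alpha$
and $k^{3/2}\alpha^{0,1}$ are moderate. The identities
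$$k^{1/2}\dbar\sigma_{x,\nu}
=(k^{1/2}\dbar f_\nu+f_\nu\,k^{3/2}\alpha^{0,1})\,\tau^k,\qquad
\nabla(T\tau^k)=(\nabla T+k\alpha\otimes T)\,\tau^k$$
now show that $\nabla^p\sigma_{x,\nu}$ and
$k^{1/2}\nabla^p\dbar\sigma_{x,\nu}$ are products of $\tau^k$ with moderate
fields. A polynomial in $t$ times $e^{-t^2/4}$ is $O(e^{-t})$, so (a) holds.

For (b), take $k$ large. On the ball $t\le 1$ we then have $f_0=1$ and
$|\tau^k|\ge e^{-1/4}$, while $k\alpha$ and the $f_\nu$ are bounded. The
Gram matrix of $\partial f_1,\dots,\partial f_n$ is within $O(k^{-1/2})$ of
its value at $x$, which is a fixed positive multiple of the identity. For
$f=\sum_{\nu=0}^n a_\nu f_\nu$ we have
$$j^1(f\tau^k)=\Big(f,\ \sum_{\nu=1}^n a_\nu\partial f_\nu
+f\,k\alpha^{1,0}\Big)\tau^k .$$
Given $\xi=(\xi^0,\xi^1)\,\tau^k(y)$, solve
$\sum_{\nu\ge1}a_\nu\partial f_\nu(y)=\xi^1-\xi^0k\alpha^{1,0}(y)$ for
$a_1,\dots,a_n$, and then $f(y)=\xi^0$ for $a_0$. The solution is bounded by
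a uniform multiple of $|\xi|$.
\end{proof}

\section{The variational argument}

The following statement replaces both the local transversality theorem and
the globalization procedure. It involves no holomorphicity assumption.

\begin{proposition}\label{prop:min}
Let $Y$ be a closed connected Riemannian manifold of dimension $2N\ge 2$,
and let $V\to Y$ be a Hermitian bundle of complex rank $N+1$ with a
Hermitian connection. Let $(v_i)_{i\in I}$ be a finite family of smooth
sections of $V$, and $(x_i)_{i\in I}$ a family of points of $Y$. Assume
that, for some constant $A$ and all $y\in Y$:
\begin{itemize}
\item[(i)] $\vol B(y,r)\ge r^{2N}/A$ for $0<r\le 1$, and
$\vol B(y,r)+\#\{i:x_i\in B(y,r)\}\le Ar^{2N}$ for $r\ge 1$;
\item[(ii)] $|v_i(y)|+|\nabla v_i(y)|\le A\,e^{-d(x_i,y)}$ for all $i$;
\item[(iii)] every $\xi\in V_y$ equals $\sum a_iv_i(y)$ for some $a\in\C^I$
with $\sum|a_i|^2\le A|\xi|^2$.
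\end{itemize}
Then there is a $w\in\C^I$ such that $|w_i|\le C$ for all $i$ and
$|\sum w_iv_i|\ge c$ everywhere on $Y$, where $C$ and $c$ are positive
constants depending only on $N$ and $A$.
\end{proposition}

\begin{proof}
We write $C,c$ for positive constants which depend only on $N$ and $A$ and
may change from line to line. Summing over shells of width $1$ around $y$,
we see from (i) that for each $\theta>0$
\begin{equation}\label{eq:sum}
\sum_i e^{-\theta d(x_i,y)}+\int_Y e^{-\theta d(\cdot,y)}\le K_\theta,
\qquad K_\theta=A\sum_{r=1}^\infty r^{2N}e^{-\theta(r-1)}.
\end{equation}

We first adapt the metric of $V$ to the sections $v_i$. The surjection
$\C^I\to V_y$, $a\mapsto\sum a_iv_i(y)$, identifies $V_y$ with the
orthogonal complement of its kernel. Let $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ be the resulting Hermitian product (linear in the first
variable) and norm on $V_y$; they depend smoothly on $y$. Thus $\|\xi\|$ is
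the least norm of a preimage of $\xi$. We have $\|\xi\|\le C|\xi|$ by (iii),
and $|\xi|\le C\|\xi\|$ by (ii) and \eqref{eq:sum}. Under this
identification the $v_i(y)$ are the orthogonal projections of the standard
basis of $\C^I$ onto a subspace of dimension $N+1$. Therefore
\begin{equation}\label{eq:frame}
\sum_i|\langle v_i(y),\xi\rangle|^2=\|\xi\|^2\quad(\xi\in V_y),\qquad
\sum_i\|v_i(y)\|^2=N+1.
\end{equation}

Set $b=N-\frac12$, and let $\varepsilon>0$. The value of $\varepsilon$ is
chosen at the end, and none of the constants will depend on it. The function
$$F(w)=\sum_i|w_i|^2+\frac1b\int_Y
\Big(\varepsilon+\Big\|\sum_i w_iv_i\Big\|^2\Big)^{-b}$$
is smooth on $\C^I$ and tends to infinity with $|w|$. Let $w$ be a point
where it attains its minimum, and put
$$v=\sum_i w_iv_i,\qquad h=\varepsilon+\|v\|^2,\qquad
q_i=\|v_i\|^2-(b+1)\,\frac{|\langle v_i,v\rangle|^2}{h}.$$
Since $\partial h/\partial w_i=\langle v_i,v\rangle$ and
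$\partial^2h/\partial w_i\partial\bar w_i=\|v_i\|^2$, the conditions
$\partial F/\partial w_i=0$ and
$\partial^2F/\partial w_i\partial\bar w_i\ge 0$ read
\begin{equation}\label{eq:tests}
\bar w_i=\int_Y\langle v_i,v\rangle\,h^{-b-1},\qquad
\int_Y q_i\,h^{-b-1}\le 1 .
\end{equation}

\smallskip
{\em Step 1: the second derivatives bound $h^{-b-1}$ locally in $L^1$.}
By \eqref{eq:frame} and $\|v\|^2\le h$, we have at every point
$$\sum_i q_i\ge (N+1)-(b+1)=\tfrac12 .$$
Also $|q_i(y)|\le(b+2)\|v_i(y)\|^2\le Ce^{-2d(x_i,y)}$. Fix $x\in Y$ and
consider the weight $\rho=e^{-\theta d(x,\cdot)}$, where $0<\theta\le 1$.
The triangle inequality and the bound $|e^{\theta s}-1|\le\theta e^{|s|}$
give $|\rho(x_i)-\rho(y)|\le\theta\,e^{d(x_i,y)}\rho(y)$. Consequently
$$\sum_i\rho(x_i)\,q_i(y)\ge
\rho(y)\Big(\frac12-\theta\sum_i e^{d(x_i,y)}|q_i(y)|\Big)
\ge\rho(y)\Big(\frac12-\theta\,CK_1\Big).$$
Fix $\theta$, depending only on $N$ and $A$, so that
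$\theta\,CK_1\le\frac14$. Multiplying the inequality in \eqref{eq:tests} by
$\rho(x_i)$ and summing over $i$, we obtain
\begin{equation}\label{eq:key}
\int_Y e^{-\theta d(x,\cdot)}\,h^{-b-1}\le 4\sum_i\rho(x_i)\le 4K_\theta
\qquad\text{for every }x\in Y.
\end{equation}

\smallskip
{\em Step 2: the first derivatives bound the coefficients.}
We have $\|v\|\,h^{-b-1}\le h^{-b-1/2}\le 1+h^{-b-1}$. So the equality in
\eqref{eq:tests}, together with (ii), \eqref{eq:sum} and \eqref{eq:key} at
$x=x_i$, gives
$$|w_i|\le C\int_Y e^{-d(x_i,\cdot)}\,(1+h^{-b-1})\le C.$$
By (ii) and \eqref{eq:sum}, it follows that $|\nabla v|\le C$ on $Y$.

\smallskip
{\em Step 3: the lower bound.}
Let $x\in Y$ and $r=(\varepsilon+|v(x)|^2)^{1/2}$, and suppose that $r\le1$.
On the ball $B(x,r)$ we have $|v|\le Cr$ by Step 2, hence $h\le Cr^2$.
Restricting the integral in \eqref{eq:key} to this ball and using (i), we
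get
$$4K_\theta\ge c\,r^{2N}\,r^{-2b-2}=c/r.$$
Thus, whether or not $r\le 1$, we have $\varepsilon+|v(x)|^2\ge c_0$ for a
constant $c_0>0$ which depends only on $N$ and $A$. Choosing
$\varepsilon=c_0/2$ gives $|v|^2\ge c_0/2$ on all of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $C,c$ denote positive constants independent of $k$. Let
$\Lambda\subset X$ be a maximal set of points at mutual $d_k$-distances at
least $1$. We apply Proposition \ref{prop:min} with $Y=(X,g_k)$, $V=\J_k$ and
$I=\Lambda\times\{0,\dots,n\}$. To the index $(x,\nu)$ we attach the point
$x$ and the section $j^1\sigma_{x,\nu}$.

By compactness, a ball of radius $r$ in $(X,g)$ has volume at most
$Cr^{2n}$, and at least $cr^{2n}$ if $r\le 1$. By scaling, the same
inequalities hold in $(X,g_k)$. The balls of radius $\frac12$ around the
points of $\Lambda$ are disjoint, so a ball of radius $r\ge 1$ contains at
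most $Cr^{2n}$ of these points. This proves (i). Condition (ii) follows from
Lemma \ref{lem:peak}(a) and $\partial=\nabla-\dbar$. Condition (iii) follows
from Lemma \ref{lem:peak}(b), since every point is within distance $1$ of
$\Lambda$. The constant $A$ is independent of $k$.

We obtain sections $s_k=\sum w_{x,\nu}\,\sigma_{x,\nu}$ with
$|w_{x,\nu}|\le C$ and $|j^1s_k|\ge c$ everywhere. They are asymptotically
holomorphic by Lemma \ref{lem:peak}(a) and \eqref{eq:sum}. At a point where
$|s_k|<c/2$ we have $|\partial s_k|>c/2$, so the complex linear form
$\partial s_k$ has a right inverse $P$ of norm at most $C$. For large $k$
the operator $\dbar s_k\circ P$ has norm at most $\frac12$. Then
$P(1+\dbar s_k\circ P)^{-1}$ is a right inverse of
$\nabla s_k=\partial s_k+\dbar s_k$ of norm at most $2C$. Definition 2 is
therefore satisfied by any positive $\eta<\min(c/2,1/(2C))$.
\end{proof}

\begin{remark}
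The exponent $b$ has to meet two requirements. Step 1 needs $b<N$, which
says that $\|\xi\|^{-2b}$ is strictly superharmonic on
$\C^{N+1}\setminus\{0\}$. Step 3 needs $b>N-1$, so that the Laplacian of
this function, of order $\|\xi\|^{-2b-2}$, is too singular to be integrated
in real dimension $2N$. For a bundle of rank $N$ the first condition would
become $b<N-1$, and the two would be incompatible. This is where Auroux's
passage to $1$-jets is used. There is an analogy with potential theory,
where superharmonicity is used to show that energy-minimizing points stay
apart; see \cite{Da,KSS}.
\end{remark}

\begin{remark}
The argument also makes a given asymptotically holomorphic sequence $s_k^0$
uniformly transverse by an arbitrarily small perturbation. Fix $\delta>0$
and replace $\sum w_iv_i$ by $\delta^{-1}j^1s_k^0+\sum w_iv_i$ in the
definitions of $F$ and $v$. Step 1 and the bound $|w_i|\le C$ are unchanged.
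Only the bound on $\nabla v$, and hence $c_0$, now depend on $\delta$ and on
the bounds for $s_k^0$. The sections
$s_k^0+\delta\sum w_{x,\nu}\sigma_{x,\nu}$ are then uniformly transverse to
$0$. The local theorems of \cite{D,A3}, with their logarithmic dependence on
$\delta$, are not recovered in this way; without an induction they are no
longer needed.
\end{remark}

\section{The higher-rank case}

Proposition \ref{prop:min} also gives the following result, first proved in
\cite{A1} (with any fixed Hermitian bundle in place of $\C^m$).

\begin{theorem}
For every $m\ge 1$ there are sections $s_k$ of $\C^m\otimes L^{\otimes k}$,
defined for all large $k$, which are asymptotically holomorphic and
uniformly transverse to $0$.
\end{theorem}

As in \cite[Lemma 4]{A3}, we test surjectivity against unit covectors. If
the covector is treated as an extra variable, the rank once again exceeds
the complex dimension by one.

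\begin{proof}
Let $Y=(X,g_k)\times\CP^{m-1}$, with a fixed metric on the second factor, so
that $N=n+m-1$. Let $H\to\CP^{m-1}$ be the hyperplane bundle with its
standard metric and connection. The homogeneous coordinates
$\lambda_1,\dots,\lambda_m$ are sections of $H$ with
$\sum|\lambda_\mu|^2=1$. The bundle
$$V=(\C^m\otimes L^{\otimes k})\oplus
(H\otimes T^*X^{1,0}\otimes L^{\otimes k})$$
over $Y$ has rank $m+n=N+1$. A section $s=(s^1,\dots,s^m)$ of
$\C^m\otimes L^{\otimes k}$ determines the section
$\hat s=(s,\sum\lambda_\mu\partial s^\mu)$ of $V$.

For the $v_i$ we take the sections $\hat s$ with
$s=e_\mu\otimes\sigma_{x,\nu}$, where $x\in\Lambda$, $0\le\nu\le n$ and
$(e_\mu)$ is the standard basis of $\C^m$. The corresponding point is
$(x,o)$, for a fixed $o\in\CP^{m-1}$. Conditions (i) and (ii) follow from
their counterparts on $X$, because the compact factor $\CP^{m-1}$ and the
sections $\lambda_\mu$ do not depend on $k$. For (iii), note that $\hat s$
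takes the value $(\xi^0,\xi^1)$ at $(y,[\lambda])$ if $s(y)=\xi^0$ and
$\partial s^\mu(y)=\bar\lambda_\mu\xi^1$ for each $\mu$. Lemma
\ref{lem:peak}(b), applied to each component, achieves this with the
required bound on the coefficients.

Proposition \ref{prop:min} thus yields asymptotically holomorphic sections
$s_k$ such that
$$|s_k(y)|^2+\Big|\sum_\mu\lambda_\mu\,\partial s_k^\mu(y)\Big|^2\ge c^2$$
for all $y\in X$ and all unit vectors $\lambda\in\C^m$. If $|s_k(y)|<c/2$,
the adjoint of $D=\partial s_k(y)$ is therefore bounded below independently
of $k$ and $y$. So $P=D^*(DD^*)^{-1}$ is a uniformly bounded right inverse of
$D$. We pass from $\partial s_k$ to $\nabla s_k$ as in the proof of Theorem
\ref{thm:main}.
\end{proof}

\end{document}
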